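\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Height, Shape and Stability of a Self-Gravitating Atmosphere in Nonextensive Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonextensive height of an atmosphere, $z_{max}=k_BT/[mg(1-q)]$, is extended to full Newtonian gravity, including the curvature of the planet and the attraction of the gas on itself. We obtain explicit, nonperturbative upper and lower bounds for the height, with an optimal coefficient for the self-gravity term. It is also shown that the barometric description has a sharp limit of validity, set by the mean density $\bar\rho$ of the planet and independent of $T$ and of $q<1$. Every stationary $q$-atmosphere of finite mass whose density nowhere exceeds $\bar\rho$ is spherical, and this fails for any larger constant. A spherical atmosphere of finite height is nonlinearly stable, against perturbations with no symmetry, if its density at the ground is below $\bar\rho$. Above $\bar\rho$ it has an exponentially growing mode, although its distribution decreases with the energy.
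\end{abstract}

\maketitle

In their reply \cite{Reply} to a comment by da Costa and de Meneses \cite{CM}, Lima, Bezerra and Silva defended a solution \cite{LBS} of the problem of the unbounded isothermal atmosphere based on Tsallis statistics \cite{CT}. For constant gravity and $q<1$, their barometric formula is
\begin{equation}\label{old}
\rho(z)=\rho_0\left(1-\frac{z}{z_{max}}\right)_+^{n},\qquad
z_{max}=\frac{k_BT}{mg(1-q)},\qquad n=\frac32+\frac1{1-q},
\end{equation}
where the subscript denotes the positive part. This is a polytrope of index $n$ \cite{PP}. Three assumptions lie behind it: the field is prescribed, the density depends on the altitude alone, and the stationary state survives small disturbances. Here we remove the first assumption and find the exact density at which the other two break down.

The closest recent work on the height is that of Rodrigues et al.\ \cite{RBST}. For a polytropic gas in the prescribed field of a planet of radius $R$, their height $H$ satisfies
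\begin{equation}\label{test}
\frac1H=\frac1{z_{max}}-\frac1R
\end{equation}
when $z_{max}<R$, and is infinite otherwise. They also point out that the neglect of self-gravity may become inconsistent as $z_{max}\to R$. Self-gravitating envelopes on a rigid core go back to Emden \cite{Emden}, and their phase plane is classical \cite{Chandra}. Kuan and Lin \cite{KL} studied the number of spherical fluid equilibria, and Wu \cite{Wu} the existence of rotating ones. For kinetic models without a solid body, criteria for finite extent are given in \cite{HRU,RR}. In that setting Lemou, M\'ehats and Rapha\"el \cite{LMR}, continuing the linear theory of Antonov \cite{BT}, proved that compactly supported isotropic models decreasing with the energy are nonlinearly stable. Shells around a point mass were treated in \cite{Schulze}. We shall see that, over a solid ground, decrease with the energy no longer guarantees stability.

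Consider a fixed spherical planet of mass $M$ and radius $R$, and put $g=GM/R^2$ and $\bar\rho=3M/(4\pi R^3)$. The gas lies in the region $r=|{\bf x}|>R$ and is specularly reflected at the ground. Its mass distribution $f({\bf x},{\bf v},t)$ obeys the Vlasov and Poisson equations
\begin{equation}\label{vp}
\partial_tf+{\bf v}\cdot\nabla f-\nabla\Phi\cdot\nabla_vf=0,\qquad
\Phi({\bf x})=-G\int\frac{\sigma({\bf x}')}{|{\bf x}-{\bf x}'|}\,d^3x',
\end{equation}
where $\sigma=\rho=\int f\,d^3v$ for $r>R$ and $\sigma=\bar\rho$ for $r<R$. No generality is lost by making the planet homogeneous, since the gas feels only its total mass. The stationary $q$-distribution of \cite{LBS} can be written as
\begin{equation}\label{f0}
f_0=F(\epsilon)=c\,\epsilon_+^{1/(1-q)},\qquad
\epsilon=\psi-\frac{v^2}2,\qquad \psi=E_0-\Phi,
\end{equation}
where $c>0$ and $E_0$ is the cut-off energy per unit mass. Throughout, $q<1$ is arbitrary, so that $n>3/2$. Integration over the velocities gives $\rho\propto\psi_+^n$. We set $V=4\pi G\,d\rho/d\psi$ for $r>R$ and $V=0$ inside the planet.

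For a spherical state, $T$ and $\rho_0>0$ refer to the ground, as in (\ref{old}). With $w=gz_{max}$ one then has
\begin{equation}\label{ode}
\rho=\rho_0(\psi/w)_+^n,\qquad (r^2\psi')'=-4\pi Gr^2\rho,\qquad
\psi(R)=w,\qquad \psi'(R)=-g .
\end{equation}
This initial value problem has a unique solution on $[R,\infty)$, which is strictly decreasing. The height is defined by $\psi(R+H)=0$, with $H=\infty$ if there is no zero. Besides $q$, there are two dimensionless parameters,
\begin{equation}
\beta=R/z_{max},\qquad \delta=\rho_0/\bar\rho .
\end{equation}

Let us begin with the height. Let ${\cal M}(r)$ be the total mass inside the radius $r$, and let $\gamma=-\psi'=G{\cal M}/r^2$ be the local gravity. Where $\psi>0$, the homology variables \cite{Chandra} $u=4\pi r^3\rho/{\cal M}$ and $y=r\gamma/\psi$ are positive and satisfy
\begin{equation}\label{uy}
\dot u=u(3-u-ny),\qquad \dot y=y(u+y-1),\qquad u(0)=3\delta,\qquad y(0)=\beta,
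\end{equation}
the dot being the derivative with respect to $\tau=\ln(r/R)$. For a constant $a\ge0$, define $Y=y+au$ and $Z=e^{-\tau}(1-1/Y)$. From (\ref{uy}),
\begin{equation}\label{Z}
e^{\tau}Y^2\dot Z=\dot Y-Y(Y-1)
=u\left\{[1-(n+2)a]\,y+4a-a(1+a)u\right\}.
\end{equation}
Since $Z<e^{-\tau}$, the height must be finite if $Z$ increases strictly from a nonnegative value. If the height is finite, then $y\to\infty$ at the top, so $Z$ runs from $1-1/(\beta+3a\delta)$ to $R/(R+H)$. An increasing $Z$ therefore gives $R/H>\beta-1+3a\delta$, and a decreasing one gives the opposite inequality.

We use three values of $a$. For $a=0$ the right side of (\ref{Z}) is positive, so $H$ is finite whenever $\beta\ge1$. Next let $\delta\le1$ and $a=1/(n+2)<1/3$. Then $u\le3$ throughout, because $\dot u<0$ at $u=3$, and the expression in braces is $a[4-(1+a)u]>0$. Lastly, let $\beta\ge1$, $(n+2)\beta>4$ and $a=1/(n+2-4/\beta)$. Then $y\ge\beta$ by (\ref{uy}), and the expression in braces is $4a(1-y/\beta)-a(1+a)u<0$. As $3\delta/R=4\pi G\rho_0/g$, we arrive at the formula which replaces (\ref{old}) and (\ref{test}):
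\begin{equation}\label{main}
\frac1{z_{max}}-\frac1R+\frac{4\pi G\rho_0}{(n+2)\,g}
\;<\;\frac1H\;<\;
\frac1{z_{max}}-\frac1R+\frac{4\pi G\rho_0}{(n+2-4z_{max}/R)\,g}\,.
\end{equation}
{\it The left inequality holds at every temperature if $\rho_0\le\bar\rho$. The right one holds at every density if $z_{max}\le R$ and $4z_{max}<(n+2)R$.} (The left inequality is trivial when its left side is negative.)

Note that no small parameter has been used. The coefficient $1/(n+2)$ on the left cannot be replaced by any larger function of $q$, as the right inequality shows for $z_{max}/R\to0$. Equation (\ref{test}) is recovered for $\rho_0\to0$, and $H=z_{max}$ if also $R\to\infty$. At $z_{max}=R$, where (\ref{test}) diverges, we find for $n>2$ and $\delta\le1$
\begin{equation}
\frac{n-2}{3\delta}<\frac HR<\frac{n+2}{3\delta}.
\end{equation}
More generally, for $\delta\le1$ the atmosphere is finite whenever $\beta+3\delta/(n+2)\ge1$. Some condition of this kind is needed. Indeed, for $n\ge5$ and $a=1/(n-2)$, equation (\ref{Z}) becomes
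\begin{equation}
\dot Y=(Y-1)(Y-4au)+(5-n)a^2u^2\le(Y-1)(Y-4au).
\end{equation}
The inequality $Y\le1$ is then preserved, and $y$ stays bounded. Thus, for $q\ge5/7$ and $\beta+3\delta/(n-2)\le1$, the atmosphere is infinite in spite of the thermal cut-off.

We now turn to the second assumption, and prove that {\it every solution of the form (\ref{f0}) with finite mass and with $\rho\le\bar\rho$ everywhere is spherically symmetric about the centre of the planet.} Its height is therefore governed by (\ref{main}). The tool is the method of moving planes \cite{GNN}, in the integral form of \cite{CLO}.

Since $\sigma$ is bounded and integrable, $\Phi$ is continuous, belongs to $L^6$ and vanishes at infinity. Finite mass then requires $E_0\le0$. We need the fact that $V\in L^{3/2}$. For $E_0<0$ this is clear, because $V$ is bounded and has compact support. For $E_0=0$ one has $\psi\ge GM/r$ outside the planet, so finite mass forces $n>3$. Then $V^{3/2}\propto\psi^{3(n-1)/2}$ is bounded by a multiple of $\rho$.

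For $\lambda\ge0$, let $\Sigma_\lambda$ be the half space $x_1>\lambda$, and let ${\bf x}^\lambda$ be the mirror image of ${\bf x}$ in its boundary. On $\Sigma_\lambda$ the difference $W_\lambda({\bf x})=\psi({\bf x})-\psi({\bf x}^\lambda)$ is given by
\begin{equation}\label{W}
W_\lambda({\bf x})=G\int_{\Sigma_\lambda}
\left(\frac1{|{\bf x}-{\bf z}|}-\frac1{|{\bf x}^\lambda-{\bf z}|}\right)
\left[\sigma({\bf z})-\sigma({\bf z}^\lambda)\right]d^3z ,
\end{equation}
with a positive kernel. As $|{\bf z}^\lambda|\le|{\bf z}|$, there are only three cases for the square bracket. If both points lie in the planet, it vanishes. If only ${\bf z}^\lambda$ does, it equals $\rho-\bar\rho\le0$. If neither does, it is at most $V(W_\lambda)_+/(4\pi G)$, since $\rho$ is a convex nondecreasing function of $\psi$. Let $P_\lambda$ be the part of $\Sigma_\lambda$ where $W_\lambda>0$. The Newton kernel maps $L^{6/5}$ boundedly into $L^6$, so H\"older's inequality gives
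\begin{equation}
\|W_\lambda\|_{L^6(P_\lambda)}\le C\,\|V\|_{L^{3/2}(P_\lambda)}\|W_\lambda\|_{L^6(P_\lambda)} .
\end{equation}
Hence $P_\lambda$ is empty as soon as $\|V\|_{L^{3/2}(P_\lambda)}<1/C$, and in particular for all large $\lambda$.

Let $\lambda_0\ge0$ be the least number such that $P_\lambda$ is empty for all $\lambda>\lambda_0$. By continuity $W_{\lambda_0}\le0$, so at $\lambda_0$ the bracket in (\ref{W}) is nonpositive. Suppose that $\lambda_0>0$. If the bracket vanished almost everywhere, we would have $\rho=\bar\rho$ on that part of the planet's mirror image which lies in $r>R$. Then $\psi$ would be constant on this open set, contradicting $\nabla^2\psi=-4\pi G\bar\rho$. So $W_{\lambda_0}<0$ throughout $\Sigma_{\lambda_0}$, and the indicator function of $P_\lambda$ tends to zero almost everywhere as $\lambda\to\lambda_0$. By dominated convergence, $P_\lambda$ is empty for all $\lambda$ near $\lambda_0$, against the choice of $\lambda_0$. Thus $W_0\le0$. Reversing the axis gives $W_0=0$, and spherical symmetry follows because the axis was arbitrary.

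Both the sharpness of this result and the question of stability depend on one quadratic form. From now on $f_0$ is a spherical atmosphere of finite height, so that $E_0=\Phi(R+H)<0$. For potentials $h({\bf x})\in L^6(\mathbb R^3)$, and for functions $\chi$ on the occupied region $\{r>R,\ \epsilon>0\}$ of phase space, we use the Hilbert norms
\begin{equation}
\|h\|^2=\frac1{4\pi G}\int_{\mathbb R^3}|\nabla h|^2d^3x,\qquad
|\chi|_F^2=\int F'(\epsilon)\chi^2\,d^3x\,d^3v .
\end{equation}
Let $J$ be the map which regards a potential as a function on phase space; we omit it where no confusion is possible. It is compact by Rellich's theorem, since $4\pi G\int F'd^3v=V$ is bounded and has compact support. Its adjoint is
\begin{equation}\label{adj}
(J^*\chi)({\bf x})=G\int\frac{(F'\chi)({\bf x}',{\bf v})}{|{\bf x}-{\bf x}'|}\,d^3x'\,d^3v .
\end{equation}
With $\Pi$ the orthogonal projection onto the functions of $\epsilon$ alone, the form is
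\begin{equation}
Q(h)=\|h\|^2-|(1-\Pi)h|_F^2 .
\end{equation}
It was introduced in \cite{LMR} for systems without a boundary. Different spherical harmonics do not couple in $Q$, and $\Pi h=0$ for those of degree $l\ge1$.

For radial $h$ we adapt the weighted Poincar\'e inequality of \cite{LMR}. The measure in $|\cdot|_F$ becomes $16\pi^2\sqrt2\,F'(\epsilon)\mu\,dr\,d\epsilon$, where $\mu=r^2(\psi-\epsilon)^{1/2}$, $0<\epsilon<w$, and $r$ runs from $R$ to the radius $r_\epsilon$ at which $\psi=\epsilon$. Fix $\epsilon$, and let $\bar h=\Pi h$ be the mean of $h$ with weight $\mu$. Put
\begin{equation}
A=\int_R^r(h-\bar h)\mu\,dr,\qquad N=r^3(\psi-\epsilon)^{3/2},\qquad
\Lambda=-\frac1N\left(\frac{N'}\mu\right)'=\frac{3\gamma(1+u)}{2N}.
\end{equation}
The last equality uses $N'/\mu=3(\psi-\epsilon)-3r\gamma/2$ and $r\gamma'=(u-2)\gamma$. By differentiation,
\begin{equation}
\frac{A'^2}\mu-\Lambda A^2=\frac{N^2}\mu\left[\left(\frac AN\right)'\right]^2
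+\left(\frac{A^2N'}{N\mu}\right)' .
\end{equation}
The last term integrates to zero. In fact, $A(R)=0$, while near $r_\epsilon$ the ratios $A/N$ and $N'/\mu$ are bounded and $A\to0$. So $I=\int(h-\bar h)^2\mu\,dr=\int A'^2\mu^{-1}dr$ is at least $\int\Lambda A^2dr$. Since also $I=-\int Ah'dr$, the Schwarz inequality gives $I\le\int h'^2\Lambda^{-1}dr$. We integrate this over $\epsilon$, using $\rho=(8\pi\sqrt2/3)\int_0^\psi F'(\epsilon)(\psi-\epsilon)^{3/2}d\epsilon$ and $4\pi Gr\rho/\gamma=u$, and obtain
\begin{equation}
|(1-\Pi)h|_F^2\le\frac1G\int_R^{R+H}\frac u{1+u}\,r^2h'^2dr .
\end{equation}
As $\|h\|^2=G^{-1}\int_0^\infty r^2h'^2dr$, the form $Q$ is positive on nonzero radial functions, whatever the value of $\delta$.

The ground makes itself felt in the other harmonics. Continue the gravity into the planet as $\gamma=gr/R$, so that $\gamma'+2\gamma/r=4\pi G\sigma$. Then $(r^2\gamma')'=(2-r^2V)\gamma$ for $r\ne R$, while $\gamma'$ jumps at $R$ by $4\pi G(\rho_0-\bar\rho)=3g(\delta-1)/R$. Let $h$ be the product of $h_l(r)$ and a normalized real harmonic of degree $l\ge1$. On each side of $R$ one has
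\begin{equation}
r^2h_l'^2+(2-r^2V)h_l^2=r^2\gamma^2\left[(h_l/\gamma)'\right]^2+\left(r^2\gamma'h_l^2/\gamma\right)' .
\end{equation}
Finiteness of $\|h\|$ implies $rh_l^2\to0$ at the origin and at infinity. Upon integration only the jump contributes a boundary term, and
\begin{equation}\label{Ql}
4\pi G\,Q(h)=\int_0^\infty\left\{r^2\gamma^2\left[(h_l/\gamma)'\right]^2+(l-1)(l+2)h_l^2\right\}dr
+3R(1-\delta)h_l(R)^2 .
\end{equation}

Three facts can be read from (\ref{Ql}). First, for $\delta<1$ we have $Q(h)>0$ for every $h\ne0$. Second, on each harmonic with $l=1$, the form is the direct sum of a positive definite form on the functions with $h_1(R)=0$ and a one-dimensional form, with the sign of $1-\delta$, on the multiples of $\gamma$. In particular,
\begin{equation}\label{neg}
|h_*|_F>\|h_*\|\quad\mbox{for }\delta>1,\qquad\mbox{where }h_*=\gamma(r)\,x_1/r .
\end{equation}
Third, the harmonics with $l\ge2$ remain positive for $\delta\le4/3$. This is because the part of the integral over $(0,R)$ equals $\int_0^R[r^2h_l'^2+l(l+1)h_l^2]dr-Rh_l(R)^2$. For given $h_l(R)$ it is minimized by $h_l\propto r^l$, and so it is at least $(l-1)Rh_l(R)^2$.

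At this point we can show that {\it there are nonspherical atmospheres of the form (\ref{f0}), of finite extent, whose maximum density is arbitrarily close to $\bar\rho$.} Fix $\beta>1$ and let $\psi_\delta$ solve (\ref{ode}). Since $\psi_\delta\le w-gR(1-R/r)$, there is a radius $R_1$ at which all the $\psi_\delta$ are negative. On the continuous axisymmetric functions in the shell $R\le r\le R_1$, consider the map
\begin{equation}\label{map}
\psi\mapsto w-\Phi+\langle\Phi\rangle .
\end{equation}
Here $\Phi$ is produced by the planet and by the density $\delta\bar\rho(\psi/w)_+^n$ in the shell, and $\langle\Phi\rangle$ is its mean over the ground. The map is compact and continuously differentiable, and $\psi_\delta$ is its only spherical fixed point. Any fixed point close to $\psi_\delta$ is negative at $r=R_1$. Its extension by (\ref{map}) is harmonic beyond $R_1$, and tends at infinity to the constant $\psi+\Phi<0$. The extension therefore stays negative, and it describes an atmosphere of finite extent.

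Recall the Leray--Schauder formula \cite{Kras}: if 1 is not an eigenvalue of the derivative at a fixed point, the index of that point is $(-1)^j$, where $j$ is the total algebraic multiplicity of the real eigenvalues greater than 1. On radial functions the derivative of (\ref{map}) at $\psi_\delta$ has no nonzero eigenvalue, since an eigenfunction would solve a linear homogeneous second order equation with zero value and slope at $R$. On functions with vanishing spherical means the derivative is $J^*J$. Its eigenvalues above 1 count the negative directions of $Q$, and the eigenvalue 1 corresponds to the kernel of $Q$. By the three facts above, the index is $+1$ for $\delta<1$ and $-1$ for $1<\delta\le4/3$. Homotopy invariance of the degree then requires fixed points other than $\psi_\delta$, with $(\delta,\psi)$ arbitrarily close to $(1,\psi_1)$. These are the nonspherical atmospheres.

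It remains to examine the third assumption. Let $\Phi_p$ be the potential of the planet and $\phi_f$ that of the gas. The energy, and the distance to equilibrium, are
\begin{equation}
{\cal E}(f)=\int\left(\frac{v^2}2+\Phi_p\right)f-\frac12\|\phi_f\|^2,\qquad
d(f)=\int(w+v^2)|f-f_0| ,
\end{equation}
where integrals without a measure are over the phase space $r>R$. We consider any evolution $f(t)\ge0$ which conserves the mass, for which $\phi_f$ is continuous in time in the norm $\|\cdot\|$, and for which $\sup f$, ${\cal E}(f)$ and the Casimir integrals $\int C(f)$, with $C$ convex and $C(0)=0$, never exceed their initial values. These are the conservation laws of (\ref{vp}) with specular reflection, in the weakened form usually required of weak solutions. We prove that {\it if $\rho_0<\bar\rho$, then for any $f_*>0$ and $\eta>0$ there is $\eta'>0$ such that $f(0)\le f_*$ and $d(f(0))<\eta'$ imply $d(f(t))<\eta$ for all $t\ge0$.} In particular, the mass above the height $H$ remains small for all time.

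As in \cite{LMR}, we first control the perturbation $h=\phi_f-\phi_{f_0}$ of the potential. In place of the rearrangements used there, we apply Legendre duality (compare \cite{Wol,LWZ}) to a finite-dimensional family of Casimirs. Since $Q>0$ and $J$ is compact, the operator $(1-\Pi)J$ has norm less than 1. Smooth functions $b(\epsilon)$ with compact support in $(0,w)$ are dense in the range of $\Pi$. Using compactness again, we can choose a finite-dimensional space ${\cal B}$ of such functions, with orthogonal projection $\Pi_{\cal B}$, and a number $\kappa<1$ such that
\begin{equation}\label{kappa}
|(1-\Pi_{\cal B})h|_F^2\le\kappa\|h\|^2\quad\mbox{for all }h .
\end{equation}
For $b\in{\cal B}$ with $|b'|\le1/2$, define $F_b$ by $F_b(\epsilon+b(\epsilon))=F(\epsilon)$. Let $C_b$ be the convex function with $C_b(0)=0$ whose derivative is the inverse of $F_b$ on $[0,\infty)$. For each such $b$, the quantity
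\begin{equation}
\Delta_b(f)={\cal E}(f)-{\cal E}(f_0)-E_0\int(f-f_0)+\int\left[C_b(f)-C_b(f_0)\right]
\end{equation}
never exceeds its initial value. Expanding the energy and using $\int h(f-f_0)=-\|h\|^2$, we get the two exact expressions
\begin{align}
\Delta_b(f)&=-\tfrac12\|h\|^2+\int\left[C_b(f)-C_b(f_0)-\epsilon(f-f_0)\right]\label{D1}\\
&=\tfrac12\|h\|^2+\int\left[C_b(f)-C_b(f_0)-(\epsilon-h)(f-f_0)\right],\label{D2}
\end{align}
in which $\epsilon$ always refers to the equilibrium.

The maximum of $pf-C_b(f)$ over $f\ge0$ is $\int_0^pF_b(p')dp'$. We apply this with $p=\epsilon-h$, noting that $f_0$ is the maximizer for $p=\epsilon+b$. The integrand of (\ref{D2}) is then at least $-X$, where
\begin{equation}\label{X}
X=\int_{\epsilon+b}^{\epsilon-h}\left[F_b(p)-f_0\right]dp
=(h+b)^2\int_0^1(1-\xi)\,F_b'\big(\epsilon+(1-\xi)b-\xi h\big)\,d\xi .
\end{equation}
Now choose $b=-\Pi_{\cal B}h$. As ${\cal B}$ has finite dimension, $b$ and $b'$ are uniformly $O(\|h\|)$, so this choice is allowed for small $\|h\|$.

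To estimate (\ref{X}) we also need $h$ to be uniformly small. We use the standard interpolation inequalities (see \cite{LMR})
\begin{equation}\label{interp}
\|\phi_f\|^2\le C\|v^2f\|_1^{1/2}\|f\|_1^{7/6}\|f\|_\infty^{1/3},\qquad
\|\rho\|_{5/3}\le C\|v^2f\|_1^{3/5}\|f\|_\infty^{2/5}.
\end{equation}
The first, together with the energy inequality, bounds the kinetic energy for all time. The second then bounds $\rho$ in $L^{5/3}$, and hence $\nabla h$ in $L^{15/4}$. By the Gagliardo--Nirenberg inequality, $\sup|h|\le C\|\nabla h\|_{15/4}^{5/7}\|h\|_6^{2/7}\le C'\|h\|^{2/7}$.

For small $\|h\|$ it follows that $X$ vanishes outside a fixed ball in ${\bf x}$, since $\psi\to E_0<0$ at infinity. Moreover,
\begin{equation}
\int\left|F_b'\big(\epsilon+(1-\xi)b-\xi h\big)-F'(\epsilon)\right|d^3v\to0
\quad\mbox{as }\|h\|\to0,
\end{equation}
uniformly in ${\bf x}$ and $\xi$. To see this, write $d^3v=4\pi\sqrt2(\psi-\epsilon)^{1/2}d\epsilon$, and take $\epsilon_1>0$ such that all members of ${\cal B}$ vanish below $2\epsilon_1$. For $\epsilon\ge\epsilon_1$ the integrand tends to zero uniformly. For $\epsilon<\epsilon_1$ it equals $|F'(\epsilon-\xi h)-F'(\epsilon)|$, and translation is continuous in $L^1_{\rm loc}$. Consequently $\int X=\frac12|h+b|_F^2+o(\|h\|^2)$. By (\ref{kappa}) and (\ref{D2}), there is $\eta_0>0$ such that
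\begin{equation}\label{coer}
\tfrac14(1-\kappa)\|h(t)\|^2\le\sup_b\Delta_b(f(t))\le\sup_b\Delta_b(f(0))
\quad\mbox{whenever }\|h(t)\|\le\eta_0,
\end{equation}
the suprema being over $b\in{\cal B}$ with $|b'|\le1/2$.

Both $\|h(0)\|$ and the last member of (\ref{coer}) tend to zero with $d(f(0))$. This follows from (\ref{interp}) applied to $|f(0)-f_0|$, and from the bound $0\le C_b'\le\frac32C_0'$. By continuity in time, $\|h(t)\|$ never reaches $\eta_0$, and it stays as small as we please. The integral in (\ref{D1}) with $b=0$ then stays small too, and its integrand is nonnegative. On the set $\epsilon>0$, which has finite volume, $\epsilon=C_0'(f_0)$. Since $C_0$ is strictly convex and $f$ is bounded, $f-f_0$ is small there in measure, and hence in $L^1$. Conservation of mass now shows that the mass in the set $\epsilon\le0$ is small. On that set the integrand is at least $|\epsilon|f$, and everywhere $v^2\le2(w+|\epsilon|)$. Thus $d(f(t))$ stays small, as claimed.

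On the other side of the threshold, {\it if $\rho_0>\bar\rho$ the linearized equations have a nonzero solution growing as $e^{st}$, with $s>0$.} We use the continuation in $s$ of Guo and Lin \cite{GL}. The unperturbed motion with reflections preserves $\epsilon$ and the phase space volume. It therefore defines a unitary group in the norm $|\cdot|_F$, with generator ${\cal D}={\bf v}\cdot\nabla+\nabla\psi\cdot\nabla_v$. A mode $e^{st}f_1$ with potential $e^{st}h$ must satisfy $(s+{\cal D})f_1=-F'{\cal D}h$. In view of (\ref{adj}), the linearized problem is
\begin{equation}\label{mode}
f_1=-F'(1-S_s)h,\qquad h=J^*(1-S_s)Jh,\qquad S_s=\int_0^\infty se^{-st}e^{-t{\cal D}}dt .
\end{equation}
The operator $J^*(1-S_s)J$ is compact and norm continuous in $s>0$. It is self-adjoint, because reversal of the velocities fixes $Jh$ and turns $S_s$ into its adjoint. Its norm tends to zero as $s\to\infty$, since $S_s\to1$ strongly. It is thus enough to show that its largest eigenvalue exceeds 1 for small $s$. By (\ref{neg}), this will follow if $S_sh_*\to0$ as $s\to0$.

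Almost every orbit is noncircular and has angular momentum $L\ne0$ per unit mass. Its radius is periodic, and the polar angle $\vartheta$ in its plane advances by some $\Theta>0$ in each period. Between reflections, the orbit obeys Binet's equation $d^2(1/r)/d\vartheta^2+1/r=G{\cal M}/L^2$. Differentiating, we find that $\zeta=d(1/r)/d\vartheta$ satisfies
\begin{equation}
\frac{d^2\zeta}{d\vartheta^2}+\left(1+\frac{4\pi G\rho\,r^4}{L^2}\right)\zeta=0 .
\end{equation}
During the descent from the highest point to the lowest one, which may be on the ground, $\zeta$ is positive and the angle covered is $\Theta/2$. Since $\rho>0$ along the orbit, Sturm's comparison theorem gives $\Theta/2<\pi$, so that $e^{i\Theta}\ne1$. The integrals of $\gamma(r)e^{i\vartheta}$ over successive periods form a geometric progression of ratio $e^{i\Theta}$, whose partial sums are bounded. Hence the time integral of $h_*$ along the orbit is bounded, and $S_sh_*=O(s)$ on that orbit. As $h_*$ is bounded, dominated convergence gives $|S_sh_*|_F\to0$, which completes the proof.

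One may ask whether the threshold is an effect of holding the planet fixed. It is not. If the planet is free to recoil, its kinetic energy is added to ${\cal E}$, with positions measured from its centre. This adds only the initial kinetic energy of the planet to the last member of (\ref{coer}), so stability persists when that energy is small. For the instability we work in the frame of the planet, whose acceleration we write as $se^{st}{\bf a}$. The first equation in (\ref{mode}) then holds with $h$ replaced by $J_s(h,{\bf a})=h+s\,{\bf a}\cdot{\bf x}$. Conservation of momentum gives $(M+M_a){\bf a}=-s\int{\bf x}f_1$, where $M_a$ is the mass of the gas. So $(h,{\bf a})$ must be a fixed vector of $J_s^*(1-S_s)J_s$, the squared norm being $\|h\|^2+(M+M_a)|{\bf a}|^2$. For small $s$, the trial vector $(h_*,0)$ again gives an eigenvalue above 1. By the spectral theorem, the quadratic form of $1-S_s$ on a real function $\chi$ lies between $0$ and $|{\cal D}\chi|_F^2/s^2$. On $s\,{\bf a}\cdot{\bf x}$ it is therefore at most $|{\bf a}\cdot{\bf v}|_F^2=M_a|{\bf a}|^2$. As $s\to\infty$ the largest eigenvalue is thus at most $M_a/(M+M_a)+o(1)<1$, and the growing mode exists as before.

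Concerning the physical meaning, the trial function $h_*$ describes a sideways displacement of the gas relative to the planet. The threshold is thus a kinetic form of Archimedes' principle. The same density contrast supplies the restoring force in Slichter's oscillation of a solid core inside a fluid \cite{Slichter}, and we have found that it remains the exact criterion for a gas without collisions. The earth has $\delta\approx2\times10^{-4}$ and lies far inside the stable range. For the oxygen example of \cite{Reply,LBS} ($q=0.8$, $z_{max}=38.7$ km), formula (\ref{main}) raises the height by about $0.6\%$, almost entirely through curvature. The self-gravity term matters for hot or massive envelopes, and near $z_{max}=R$ it determines the height.

Finally, let us state the limits of the analysis. Rotation and collisions have been left out. The nonlinear stability is an a priori estimate, valid for any solution with the conservation properties listed above, and we have not discussed the Cauchy problem. The instability has been proved for the linearized equations, and the dynamics exactly at $\rho_0=\bar\rho$ remains undecided. Within these limits, a finite nonextensive atmosphere that is everywhere less dense than the mean density of its planet is necessarily spherical and stable, and its height obeys (\ref{main}) in the ranges stated there.

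\end{document}
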